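\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}

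\begin{document}

\title{A Vanishing Theorem for High Weight Syzygies of Secant Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note concerns the bottom rows of the Betti table of a secant variety. For a curve of large degree, everything below the linear strand is known to be confined to a bounded number of columns at the end of the resolution. We establish the corresponding statement for all secant varieties of a surface, and for the varieties of secant lines and secant planes in any dimension, and we find the exact weight at which it begins to hold.

Let $X$ be a smooth complex projective variety of dimension $n\ge 1$. Fix an ample divisor $A$ and an arbitrary divisor $P$, and for $d\gg0$ use $L=L_d=dA+P$ to embed
\[ X\ \subseteq\ \PP H^0(L)\ =\ \PP^r. \]
Denote by $\sigma_k\subseteq\PP^r$ the closure of the union of the $(k-1)$-planes spanned by $k$ points of $X$. Thus $\sigma_1=X$, and $\sigma_k$ has codimension
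\[ e\ =\ r+1-k(n+1). \]
Its homogeneous coordinate ring $R_k$ is a module over $S=\Sym H^0(L)$, and we write
\[ K_{p,q}(\sigma_k)\ =\ \operatorname{Tor}^S_p(R_k,\CC)_{p+q} \]
for the space of its $p^{\text{th}}$ syzygies of weight $q$. The problem is to say which of these groups vanish when $k$ is fixed and $d$ is large.

Two cases are well understood. When $k=1$, Ein and Lazarsfeld \cite{EL} showed that $K_{p,q}\neq0$ for almost all $p$ if $1\le q\le n$, and Park \cite{Park1}, \cite{Park2} found the precise orders of growth of the exceptional ranges. Weight $n+1$ is different: it occurs for only $p_g=h^0(X,K_X)$ values of $p$. When $X$ is a curve of genus $g$, Ein, Niu and Park \cite{ENP} proved the conjecture of Sidman and Vermeire that
\[ K_{p,q}(\sigma_k)\ =\ 0\quad\text{for}\quad q>k\ \text{ and }\ p\le e-g. \tag{*} \]
The remaining groups were analyzed by Taylor \cite{Taylor} in weight $2k$, and by Choe, Kwak and Park \cite{CKP} in general.

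Much less is known when $n$ and $k$ are both at least $2$. Assume that $n\le2$ or $k\le3$, so that the Hilbert scheme $X^{[k]}$ is smooth. Choi, Lacini, Park and Sheridan \cite{CLPS} showed that $\sigma_k$ is then projectively normal, that its syzygies have weight at most $k(n+1)$, and that $K_{p,q}(\sigma_k)=0$ for $q>k$ provided that $d$ is large compared to $p$. Effective results on the first steps of the resolution appear in \cite{CP} and \cite{Lacini}. It is asked in \cite{CLPS} whether the whole Betti table has a uniform asymptotic behavior, as it does in the two cases above; compare also \cite[Problem 6.3]{ENP}. Our main result answers this for the last $k$ rows.

\begin{theoremalpha}\label{A}
Assume that $n\le2$ or $k\le3$.
\begin{enumerate}
\item[(i).] There is a constant $C$, depending only on $X$ and $k$, such that if $d\gg0$ then
\[ K_{p,q}(\sigma_k)\ =\ 0\quad\text{for}\quad q>kn\ \text{ and }\ p\le e-C. \]
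\item[(ii).] The bound on the weight is optimal for every $X$ and $k$: for each sufficiently large integer $a$, one has $K_{e-a,\,kn}(\sigma_k)\ne0$ when $d$ is large compared to $a$.
\end{enumerate}
\end{theoremalpha}

\noindent We do not compute the best value of $C$ (see Conjecture \ref{conj}), and apart from (ii) we say nothing about weights $q\le kn$. For the last row, however, one can give a complete answer. It depends on the parity of $n$.

\begin{theoremalpha}\label{B}
Assume that $n\le2$ or $k\le3$. Put $\kappa=1$ if $n$ is odd, and $\kappa=k$ if $n$ is even. Then for $d\gg0$,
\[ K_{p,\,k(n+1)}(\sigma_k)\ \ne\ 0\quad\Longleftrightarrow\quad e-p_g+\kappa\ \le\ p\ \le\ e. \]
In particular, the regularity bound of \cite{CLPS} is attained if and only if $p_g\ge\kappa$.
\end{theoremalpha}

To see what is involved in Theorem \ref{A}, consider first the case $k=1$, which goes back to Green \cite{Green1}. Let $M$ be the kernel of $H^0(L)\otimes\OO_X\to L$. The syzygies of weight $n+1$ are dual to the groups $H^0(X,\Lambda^jM\otimes K_X)$. Evaluation at a point $y\in X$ is a linear form on $H^0(L)$, and contracting a section with this form produces a section that vanishes at $y$. Contraction with $p_g$ general points therefore gives zero. As these evaluations span $H^0(L)^*$, there are no sections at all once $j\ge p_g$.

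For secant varieties one has to deal in the same way with $k$ different cohomology groups on $X^{[k]}$, and a higher cohomology class is not detected by its values at points. Nevertheless we show that the groups in question are again killed by a bounded number of evaluations, the bound being independent of $L$. The idea is to order the $k$ moving points $x_1,\dots,x_k$, and to let each $x_i$ see only its own finite set $\Sigma_i\subseteq X$ of evaluation points. The $\Sigma_i$ are taken to be disjoint hypersurface sections of one complete intersection curve. Then whichever of the $x_i$ collide, the union of the corresponding sets is still a complete intersection of large degree, and Serre vanishing lowers the cohomological dimension of the resulting cluster from $n$ to $n-1$. This leads in \S1 to a vanishing theorem for arbitrary coherent sheaves on $X^{[k]}$, which is applied to secant varieties in \S2.

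\section{Vanishing on Hilbert schemes of points}

Throughout the paper we assume that $n\le2$ or $k\le3$. Then $X^{[k]}$ is smooth and irreducible of dimension $kn$. Moreover, for $\nu\le k$ the subschemes of length $\nu$ supported at a given point form a family of dimension $(\nu-1)(n-1)$. This is due to Brian\c{c}on \cite{Briancon} when $n=2$, and it is elementary when $n=1$ or $\nu\le3$.

Let $\cZ\subseteq X^{[k]}\times X$ be the universal subscheme. A line bundle $L$ on $X$ determines a bundle $E=E_L$ of rank $k$ on $X^{[k]}$, with fibre $H^0(\xi,L|_\xi)$ at $\xi$. If $V\subseteq H^0(X,L)$ is a subspace that generates $E$, we define $M=M_V$ by the exact sequence
\begin{equation}\label{M}
0\lra M\lra V\otimes\OO\lra E\lra0 .
\end{equation}
In this section $L$ and $V$ are arbitrary, and the content of the following statement is that the constant does not depend on them.

\begin{theorem}\label{uniform}
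Let $\cF$ be a coherent sheaf on $X^{[k]}$. There is a constant $C=C(X,k,\cF)$ such that for every line bundle $L$, and every $V\subseteq H^0(X,L)$ generating $E_L$,
\[ H^i\big(X^{[k]},\,\cF\otimes\Lambda^jM_V^*\big)\ =\ 0\quad\text{for}\quad i>k(n-1)\ \text{ and }\ j\ge C. \]
\end{theorem}

It will be convenient to order the points. Put
\[ T\ =\ \big(X^{[k]}\times_{X^{(k)}}X^k\big)_{\mathrm{red}}, \]
where $X^{(k)}$ is the symmetric product, and denote by
\[ \pi:T\lra X^{[k]}\ \ ,\ \ h=(x_1,\dots,x_k):T\lra X^k \]
the projections. Since $\pi$ is finite and surjective and $X^{[k]}$ is smooth, $\OO_{X^{[k]}}$ is a direct summand of $\pi_*\OO_T$. So it suffices to prove the theorem for a coherent sheaf $\cF$ on $T$. We keep the names $E$ and $M$ for the pull-backs of these bundles.

A partition of $\{1,\dots,k\}$ into $t$ blocks defines a \emph{partial diagonal} $X^t\subseteq X^k$. By the dimension count above, the fibre of $h$ over a point with exactly $t$ distinct coordinates has dimension $(k-t)(n-1)$. Hence for any coherent sheaf $\cG$ on $T$:
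\begin{equation}\label{support}
\begin{gathered}
R^ah_*\cG\ \text{ is supported on the union of the}\\
\text{partial diagonals }X^t\text{ with }\ a\le(k-t)(n-1).
\end{gathered}
\end{equation}

We next introduce a substitute for the line bundle $\OO_X(\Sigma)$ attached to a finite subset of a curve. Tensor products and pull-backs of complexes are always derived, and the cohomology of a complex means its hypercohomology.

\begin{definition}
For a non-empty reduced finite set $\Sigma\subseteq X$, put
\[ D_\Sigma\ =\ R\mathcal{H}om(\cI_\Sigma,\OO_X). \]
\end{definition}

\noindent These complexes have the following properties.
\begin{itemize}
\item[(D1).] There is an exact triangle $\OO_X\to D_\Sigma\to\OO_\Sigma[1-n]\to$.
\item[(D2).] If $\Sigma$ and $\Sigma'$ are disjoint, then $D_\Sigma\otimes D_{\Sigma'}\cong D_{\Sigma\cup\Sigma'}$.
\item[(D3).] If $\Sigma$ is the complete intersection of divisors $B_1,\dots,B_n$, and $F=\bigoplus\OO_X(B_i)$, then $D_\Sigma$ is represented by the truncated Koszul complex
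\[ F\lra\Lambda^2F\lra\dots\lra\Lambda^nF, \]
placed in degrees $0,\dots,n-1$.
\item[(D4).] If a section $\OO_X\to G$ of a vector bundle vanishes on $\Sigma$, then it factors through $\OO_X\to D_\Sigma$. (Dualize the factorization $G^*\to\cI_\Sigma\to\OO_X$.)
\end{itemize}

Fix a very ample divisor $H$ on $X$. Say that a reduced finite set has \emph{type $\mu$} if it is the complete intersection of $n$ divisors, each lying in one of the linear series $|\mu H|,|2\mu H|,\dots,|k\mu H|$.

\begin{lemma}\label{product}
Let $\cH$ be a coherent sheaf on $X^t$, let $\Sigma_1,\dots,\Sigma_t\subseteq X$ be finite sets, and write $D=D_{\Sigma_1}\boxtimes\dots\boxtimes D_{\Sigma_t}$.
\begin{itemize}
\item[(i).] One has $H^b(X^t,\cH\otimes D)=0$ for $b>tn$.
\item[(ii).] There is an integer $\mu_0$, depending only on $\cH$, with the following property. If the $\Sigma_i$ all have type $\mu\ge\mu_0$, and if $N$ is any line bundle pulled back from the product of $m$ of the factors, then
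\[ H^b(X^t,\cH\otimes N\otimes D)\ =\ 0\quad\text{for}\quad b>t(n-1)+m. \]
\end{itemize}
\end{lemma}

\begin{proof}
By (D1), $D$ is a successive extension of complexes $\OO_Y[-a(n-1)]$, where $Y$ is a product of $a$ finite sets and $t-a$ copies of $X$. The cohomology sheaves of $\cH\otimes\OO_Y[-a(n-1)]$ lie in degrees $\le a(n-1)$, and their supports have dimension $\le(t-a)n$. This gives (i).

For (ii), let $f:X^t\to X^m$ be the projection from which $N=f^*N'$ is pulled back. Write $D=f^*D'\otimes D''$, where $D'$ and $D''$ collect the factors of $D$ corresponding to these $m$ coordinates and to the other $t-m$ respectively. By (D3), $D''$ is represented by a complex in degrees $\le(t-m)(n-1)$. Its terms are direct sums of $\mu^{\text{th}}$ powers of $f$-ample line bundles taken from a fixed finite list. So by Serre vanishing, $Rf_*(\cH\otimes D'')$ has no cohomology sheaves in degrees $>(t-m)(n-1)$ once $\mu$ is large. There are only finitely many projections $f$, so the required bound on $\mu$ depends only on $\cH$. Now
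\[ H^b(X^t,\cH\otimes N\otimes D)\ =\ H^b\big(X^m,\,Rf_*(\cH\otimes D'')\otimes N'\otimes D'\big), \]
and by (i) this vanishes for $b>(t-m)(n-1)+mn=t(n-1)+m$.
\end{proof}

Given finite sets $\Sigma_1,\dots,\Sigma_k\subseteq X$, consider on $T$ the perfect complex
\[ \bD\ =\ x_1^*D_{\Sigma_1}\otimes\dots\otimes x_k^*D_{\Sigma_k}. \]
The next lemma is the main point.

\begin{lemma}\label{key}
Given a coherent sheaf $\cF$ on $T$, one can choose pairwise disjoint sets $\Sigma_1,\dots,\Sigma_k$ in such a way that for every line bundle $L$ and every $m\ge0$,
\[ H^b\big(T,\,\cF\otimes(E_L^*)^{\otimes m}\otimes\bD\big)\ =\ 0\quad\text{for}\quad b>k(n-1)+m. \]
\end{lemma}

\begin{proof}
We begin by isolating the dependence on $L$. Let $\cZ_T\subseteq T\times X$ be the pull-back of $\cZ$. It is finite and flat over $T$, and as a set it is the union of the graphs of the $x_i$. Denote by $\omega$ its relative dualizing sheaf. By duality, $\cF\otimes(E_L^*)^{\otimes m}$ is the direct image of the sheaf
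\[ \big(\cF\otimes\omega^{\boxtimes m}\big)\otimes(L^{-1})^{\boxtimes m} \]
on the $m$-fold fibre product $\cZ_T\times_T\dots\times_T\cZ_T\subseteq T\times X^m$. The first factor does not involve $L$, and it is supported on the union of the graphs of the maps $(x_{i_1},\dots,x_{i_m}):T\to X^m$. It therefore has a finite filtration each of whose quotients is a coherent sheaf on one of these graphs. Consequently $\cF\otimes(E_L^*)^{\otimes m}$ has a finite filtration with quotients
\[ \cG\otimes h^*N, \]
where the sheaves $\cG$ are independent of $L$, and each $N$ is a line bundle on $X^k$ pulled back from at most $m$ of the factors.

In the same way, \eqref{support} shows that $R^ah_*\cG$ has a finite filtration whose quotients are coherent sheaves $\cH$ on partial diagonals $X^t$ with $a\le(k-t)(n-1)$. By the projection formula and the Leray spectral sequence, it is enough to arrange that for each such $\cH$,
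\begin{equation}\label{need}
H^b\big(X^t,\ \cH\otimes N\otimes(D_{\Sigma_1}\boxtimes\dots\boxtimes D_{\Sigma_k})|_{X^t}\big)=0\quad\text{for}\quad b>t(n-1)+m.
\end{equation}

Choose general divisors $B_1,\dots,B_{n-1},B_1',\dots,B_k'\in|\mu H|$, and set
\[ \Sigma_i\ =\ B_1\cap\dots\cap B_{n-1}\cap B_i'. \]
These sets are reduced and pairwise disjoint. For any non-empty $\beta\subseteq\{1,\dots,k\}$, the union $\Sigma_\beta=\bigcup_{i\in\beta}\Sigma_i$ is cut out by $B_1,\dots,B_{n-1}$ and $\sum_{i\in\beta}B_i'$, so it has type $\mu$. If $X^t$ is the partial diagonal with blocks $\beta_1,\dots,\beta_t$, then (D2) gives
\[ (D_{\Sigma_1}\boxtimes\dots\boxtimes D_{\Sigma_k})|_{X^t}\ \cong\ D_{\Sigma_{\beta_1}}\boxtimes\dots\boxtimes D_{\Sigma_{\beta_t}}, \]
and the restriction of $N$ to $X^t$ is still pulled back from at most $m$ factors. When $m\ge k$, \eqref{need} now follows from Lemma \ref{product} (i), whatever the value of $\mu$. The values $m<k$ give rise to only finitely many sheaves $\cH$, none of which depends on $L$. For these \eqref{need} follows from Lemma \ref{product} (ii) upon taking $\mu$ large.
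\end{proof}

The surjection $V^*\otimes\OO_T\to M^*$ makes $\bigoplus_jH^i(T,\cF\otimes\Lambda^jM^*)$ into a graded module over the exterior algebra on $V^*$. As in Green's proof of the linear syzygy theorem \cite{Green3}, the plan is to show that a power of the maximal ideal annihilates this module.

\begin{corollary}\label{annihilate}
There is an integer $c$, depending only on $X$, $k$ and $\cF$, such that the multiplication
\[ \Lambda^cV^*\otimes H^i\big(T,\cF\otimes\Lambda^jM^*\big)\lra H^i\big(T,\cF\otimes\Lambda^{j+c}M^*\big) \]
is zero for all $L$ and $V$, all $j\ge0$, and all $i>k(n-1)$.
\end{corollary}

\begin{proof}
Take $\Sigma_1,\dots,\Sigma_k$ as in Lemma \ref{key}, and let $c$ be the total number of their points. Fix $L$, $V$ and $j$. The dual of \eqref{M} gives a locally split resolution
\[ \dots\lra\Lambda^{j-2}V^*\otimes S^2E^*\lra\Lambda^{j-1}V^*\otimes E^*\lra\Lambda^jV^*\otimes\OO_T\lra\Lambda^jM^*\lra0. \]
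As $S^mE^*$ is a summand of $(E^*)^{\otimes m}$, the lemma implies that
\begin{equation}\label{twisted}
H^i\big(T,\,\cF\otimes\Lambda^jM^*\otimes\bD\big)\ =\ 0\quad\text{for}\quad i>k(n-1).
\end{equation}
Now let the $c$ points move, keeping them distinct. The complexes $\bD$ are the fibres of a perfect complex on the product of $T$ with the configuration space. So by semicontinuity \eqref{twisted} holds for all $(y_1,\dots,y_c)$ in a dense open subset $\Omega\subseteq X^c$.

For $y\in X$ write $\epsilon_y\in V^*$ for evaluation at $y$, which is defined up to a scalar, and let $M_1$ be the kernel of $V\otimes\OO_X\to L$. The section of $M_1^*$ determined by $\epsilon_y$ vanishes at $y$. Therefore $\bigwedge_{y\in\Sigma_l}\epsilon_y$ defines a section of an exterior power of $M_1^*$ that vanishes on $\Sigma_l$, and by (D4) this section factors through $D_{\Sigma_l}$. Since $T$ is reduced, the graph of $x_l$ is a subscheme of $\cZ_T$. Thus $M\subseteq x_l^*M_1$, and $V^*\otimes\OO_T\to M^*$ factors through $x_l^*M_1^*$. Pulling back by $x_l$ and multiplying over $l=1,\dots,k$, we find that the section
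\[ \tau\ =\ \epsilon_{y_1}\wedge\dots\wedge\epsilon_{y_c}\ :\ \OO_T\lra\Lambda^cM^* \]
factors through $\bD$. Hence multiplication by $\tau$ factors through the group \eqref{twisted}, and it is zero when $(y_1,\dots,y_c)\in\Omega$. Finally, the $\epsilon_y$ span $V^*$ and $\Omega$ is dense, so these elements $\tau$ span $\Lambda^cV^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Write $Q^i_j=H^i(T,\cF\otimes\Lambda^jM^*)$. These groups vanish for $i>kn=\dim T$, and we argue by descending induction on $i$. Fix $i>k(n-1)$, and suppose given $C'\ge1$, independent of $L$ and $V$, such that $Q^{i'}_{j}=0$ for $i'>i$ and $j\ge C'$. Consider the complex
\[ \dots\lra S^2V^*\otimes\Lambda^{j-2}M^*\lra V^*\otimes\Lambda^{j-1}M^*\lra\Lambda^jM^*\lra0. \]
Using a local splitting $V^*\otimes\OO=E^*\oplus M^*$, one sees that it is locally split exact except at its leftmost term $S^jV^*\otimes\OO_T$. Tensor it with $\cF$, and assume that $j\ge C'+k$. Then $Q^{i+a}_{j-1-a}=0$ for $1\le a\le k-1$, while $H^{i+k}$ of any sheaf on $T$ vanishes because $i+k>kn$. It follows that the multiplication
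\[ V^*\otimes Q^i_{j-1}\lra Q^i_j \]
is surjective. So if $j\ge C'+k+c$, then $Q^i_j=\Lambda^cV^*\cdot Q^i_{j-c}$, and this is zero by Corollary \ref{annihilate}.
\end{proof}

\begin{remark}
The geometry of the Hilbert scheme enters the argument on $T$ only through \eqref{support}. That estimate is unavailable when $n\ge3$ and $k$ is large, since the punctual Hilbert schemes then have dimension greater than $(\nu-1)(n-1)$.
\end{remark}

\section{Vanishing and nonvanishing for secant varieties}

We now return to the setting of the Introduction, so that $L=L_d$ with $d\gg0$, and $V=H^0(X,L)$. Define $\delta$ by $\OO(-\delta)=\det E_{\OO_X}$, and consider on $X^{[k]}$ the line bundles
\[ A_k\ =\ \det E\otimes\OO(-\delta)\ \ ,\ \ G_k\ =\ K_{X^{[k]}}\otimes\OO(\delta). \]
Note that $G_k$ does not depend on $L$. Let $\rho:X^{[k]}\to X^{(k)}$ be the Hilbert--Chow morphism, and write $L^{(k)}$ for the descent of $L^{\boxtimes k}$ to $X^{(k)}$. Then
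\[ \det E\ =\ \rho^*L^{(k)}(-\delta)\ \ ,\ \ K_{X^{[k]}}\ =\ \rho^*K_X^{(k)}\big((n-2)\delta\big). \]

The projective bundle $\PP(E)$ admits a natural morphism $\alpha$ onto $\sigma_k$. We use the following results of Choi, Lacini, Park and Sheridan \cite[Theorem A and Introduction]{CLPS}, valid for $d\gg0$ when $n\le2$ or $k\le3$.
\begin{itemize}
\item[(S1).] The variety $\sigma_k$ is projectively normal, and $K_{p,q}(\sigma_k)=0$ for $q>k(n+1)$.
\item[(S2).] The divisor $Z=\alpha^{-1}(\sigma_{k-1})$ satisfies $\OO(-Z)\cong\OO_{\PP(E)}(-k)\otimes A_k$, and $\alpha_*\OO(-Z)$ is the ideal sheaf of $\sigma_{k-1}$ in $\sigma_k$.
\end{itemize}

Following \cite{ENP}, \cite{CKP} and \cite{CLPS}, we filter $R_k$ by the ideals of the smaller secant varieties. The successive quotients are $J_0=R_0=\CC$ and
\[ J_t\ =\ \ker\big(R_t\lra R_{t-1}\big),\qquad 1\le t\le k. \]
By (S1) and (S2),
\begin{equation}\label{J}
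J_k\ =\ \bigoplus_{m\ge0}H^0\big(X^{[k]},S^mE\otimes A_k\big),
\end{equation}
where the $m^{\text{th}}$ summand has degree $m+k$. Write $K_{p,q}(J_k)=\operatorname{Tor}_p^S(J_k,\CC)_{p+q}$. The next lemma is implicit in the papers just cited, but we include a proof in order to make clear that the bound on $d$ does not depend on $p$.

\begin{lemma}\label{translate}
If $d\gg0$, then for all $p$ and $q$ one has
\[ K_{p,q}(J_k)\ \cong\ H^{q-k}\big(X^{[k]},\Lambda^jM^*\otimes\OO(-\delta)\big)\ \cong\ H^{k(n+1)-q}\big(X^{[k]},\Lambda^jM\otimes G_k\big)^*, \]
where $j=r+1-p-q$.
\end{lemma}

\begin{proof}
The second isomorphism is Serre duality. If $q>k(n+1)$, then all three groups vanish, the first by (S1) applied to $\sigma_k$ and $\sigma_{k-1}$. So we may assume that $q-k\le kn$. We claim that for $d\gg0$,
\begin{equation}\label{acyclic}
H^i\big(X^{[k]},S^mE\otimes A_k\big)\ =\ 0\quad\text{for}\quad i>0\ \text{ and }\ 0\le m\le kn.
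\end{equation}
Indeed, modulo line bundles pulled back from $X^{(k)}$ one has
\[ \OO_{\PP(E)}(m)\otimes A_k\ \equiv\ K_{\PP(E)}\otimes\OO_{\PP(E)}(m+k)\otimes(\det E)^{\otimes(n-1)}. \]
Since $E$ is globally generated, the product of the last two factors is nef and big over $X^{(k)}$. The relative Kawamata--Viehweg theorem then gives $R^i\rho_*(S^mE\otimes A_k)=0$ for $i>0$.

Next, let $\cG_m$ be the direct image on $X^{(k)}\times X^m$ of the pull-back of $\OO(-2\delta)$ to the $m$-fold fibre product of $\cZ$ over $X^{[k]}$. This sheaf is independent of $d$, and its support is finite over $X^{(k)}$. Moreover $\rho_*(E^{\otimes m}\otimes A_k)$ is the direct image of $\cG_m\otimes(L^{(k)}\boxtimes L^{\boxtimes m})$. By Serre vanishing it has no higher cohomology for $d\gg0$, and the same holds for its summand $\rho_*(S^mE\otimes A_k)$. This proves \eqref{acyclic}.

Now put $a=p+q-k$, and tensor the exact complex
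\[ 0\lra\Lambda^aM\lra\Lambda^aV\otimes\OO\lra\Lambda^{a-1}V\otimes E\lra\Lambda^{a-2}V\otimes S^2E\lra\dots \]
by $A_k$. By \eqref{J}, the global sections of the terms after $\Lambda^aM\otimes A_k$ form the strand of degree $p+q$ of the Koszul complex of $J_k$. So \eqref{acyclic} yields
\[ K_{p,q}(J_k)\ \cong\ H^{q-k}\big(X^{[k]},\Lambda^aM\otimes A_k\big). \]
Finally $M$ has rank $r+1-k=a+j$, whence $\Lambda^aM\otimes\det E\cong\Lambda^jM^*$.
\end{proof}

Observe that the integer $j$ is determined by $p+q$, and so is the same for all of $J_1,\dots,J_k$.

\begin{proof}[Proof of Theorem \ref{A} (i)]
For $1\le t\le k$, apply Theorem \ref{uniform} to the sheaf $\OO(-\delta)$ on $X^{[t]}$, and let $C$ be the largest of the resulting constants. Suppose that $q>kn$ and $p\le e-C$. By (S1) we may assume that $q\le k(n+1)$, and then
\[ j\ =\ r+1-p-q\ \ge\ e-p\ \ge\ C. \]
As $q-t>t(n-1)$, Lemma \ref{translate} shows that $K_{p,q}(J_t)=0$ for $1\le t\le k$. The same is true for $t=0$, since $J_0=\CC$ has syzygies only in weight zero. Therefore $K_{p,q}(\sigma_k)=0$.
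\end{proof}

For the second assertion we count dimensions. Here we use the method, due to Green \cite{Green2} and developed in \cite{EL2} and \cite{CKP}, of computing the cohomology of $\Lambda^jM$ for fixed $j$ from sheaves on a product of $j$ copies of $X$.

\begin{lemma}\label{count}
There are integers $\lambda^i_j(k)\ge0$, independent of $d$, such that for fixed $j$ and $d\to\infty$,
\[ h^i\big(X^{[k]},\Lambda^jM\otimes G_k\big)\ =\ \big(\lambda^i_j(k)+o(1)\big)\cdot\frac{r^j}{j!}. \]
As $j\to\infty$ one has $\lambda^k_j(k)=\binom jk+O(j^{k-1})$, and $\lambda^i_j(k)=O(j^{k-1})$ for $i\ne k$.
\end{lemma}

\begin{proof}
On $X^{[k]}\times X^j$, let $\cZ_a$ be the pull-back of $\cZ$ under the $a^{\text{th}}$ projection to $X^{[k]}\times X$, and let $\cI_a$ be its ideal sheaf. Denote by $f$ the projection to $X^j$, and put
\[ \cR^i\ =\ R^if_*\big(G_k\otimes\cI_1\otimes\dots\otimes\cI_j\big)\ \ ,\ \ \lambda^i_j(k)\ =\ \rank\cR^i. \]
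For $d\gg0$, the direct image of $\cI_1\otimes\dots\otimes\cI_j\otimes L^{\boxtimes j}$ on $X^{[k]}$ is $M^{\otimes j}$, and its higher direct images vanish. Hence by Serre vanishing on $X^j$,
\[ H^i\big(X^{[k]},M^{\otimes j}\otimes G_k\big)\ =\ H^0\big(X^j,\cR^i\otimes L^{\boxtimes j}\big), \]
compatibly with the action of the symmetric group. The anti-invariants on the right are the sections of a fixed sheaf of rank $\lambda^i_j(k)$ on $X^{(j)}$, twisted by $L^{(j)}$. The first statement follows by asymptotic Riemann--Roch.

To estimate the ranks, resolve each $\cI_a$ by $\OO\to\OO_{\cZ_a}$. As $\cZ$ is flat over $X^{[k]}$, the tensor product of these resolutions is again a resolution. This gives a spectral sequence
\[ E_1^{u,v}\ =\ \bigoplus_{a_1<\dots<a_u}R^vf_*\big(G_k\otimes\OO_{\cZ_{a_1}\cap\dots\cap\cZ_{a_u}}\big)\ \Longrightarrow\ \cR^{u+v}. \]
Each of the $\binom ju$ summands is pulled back from $X^u$, so its rank is independent of $j$. Thus the terms with $u<k$ have total rank $O(j^{k-1})$. Those with $u>k$ have rank zero, because a scheme of length $k$ does not contain $u$ distinct points. When $u=k$, the intersection $\cZ_{a_1}\cap\dots\cap\cZ_{a_k}$ maps isomorphically to $X^j$ over the locus where the coordinates are distinct. So $E_1^{k,0}$ has rank $\binom jk$, and $E_1^{k,v}$ has rank zero for $v>0$. The second statement follows.
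\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (ii)]
Take $p=e-a$ and $q=kn$, so that $j=a+k$, and consider the exact sequence
\[ K_{p+1,q-1}(R_{k-1})\lra K_{p,q}(J_k)\lra K_{p,q}(\sigma_k). \]
Divide dimensions by $r^j/j!$ and let $d\to\infty$. By Lemmas \ref{translate} and \ref{count}, the middle term contributes $\binom jk+O(j^{k-1})$. The dimension of the term on the left is at most the sum of the dimensions of the groups $K_{p+1,q-1}(J_t)$ for $0\le t\le k-1$. By the same lemmas, the summand with $t\ge1$ contributes $O(j^t)$. The one with $t=0$ has dimension at most $\binom{r+1}{j}$, and contributes at most $1$. So if $a$ is large, then the first map fails to be surjective for $d\gg0$, and $K_{p,q}(\sigma_k)\ne0$.
\end{proof}

It remains to treat the last row.

\begin{proof}[Proof of Theorem \ref{B}]
Put $q=k(n+1)$, so that $j=e-p$. By (S1), $R_{k-1}$ has no syzygies of weight $q$ or $q-1$. Therefore
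\[ K_{p,q}(\sigma_k)\ \cong\ K_{p,q}(J_k)\ \cong\ H^0\big(X^{[k]},\Lambda^jM\otimes G_k\big)^*, \]
and we have to show that this is non-zero exactly when $0\le j\le p_g-\kappa$.

Away from a subset of codimension at least two, $X^{[k]}$ is the quotient by the symmetric group of the blow-up of $X^k$ along the diagonals $x_i=x_{i'}$. The anti-invariant functions on this blow-up form the line bundle $\OO(-\delta)$, and hence the anti-invariant forms of top degree make up $G_k$. So $H^0(G_k)$ is the space of anti-invariant forms of top degree on $X^k$. Writing $U=H^0(X,K_X)$, it is thus the subspace
\[ \Phi(U)\ =\ \begin{cases} S^kU&\text{if $n$ is odd}\\ \Lambda^kU&\text{if $n$ is even}\end{cases} \]
of $U^{\otimes k}$. For any vector space $U'$, one has $\Phi(U')\ne0$ if and only if $\dim U'\ge\kappa$.

View an element $\Psi\in\Lambda^jV\otimes\Phi(U)$ as a section $\Psi(y_1,\dots,y_j;x_1,\dots,x_k)$ of $L^{\boxtimes j}\boxtimes K_X^{\boxtimes k}$. Whether it lies in the sub-bundle $\Lambda^jM\otimes G_k$ can be checked over the reduced subschemes, and the condition is that
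\begin{equation}\label{vanish}
\Psi(y;x)=0\quad\text{whenever}\quad y_a=x_i\ \text{ for some }a\text{ and }i.
\end{equation}
Suppose that $\Psi\ne0$ satisfies \eqref{vanish}. Fix general points $y_1,\dots,y_j$, and let $U_y\subseteq U$ be the space of forms vanishing at all of them. Then $\Psi(y;\cdot)$ is a non-zero element of $\Phi(U_y)$. As $\dim U_y=\max(p_g-j,0)$, we conclude that $j\le p_g-\kappa$.

Conversely, assume that $0\le j\le p_g-\kappa$, and choose linearly independent forms
\[ \psi_1,\dots,\psi_j,\ \psi_1',\dots,\psi_\kappa'\ \in\ U. \]
Let $\Delta_b(y;x)$ be the determinant of the values of $\psi_1,\dots,\psi_j,\psi'_b$ at the points $y_1,\dots,y_j,x$. It vanishes when $x$ is one of the $y_a$, and for general $y$ the $\kappa$ forms $\Delta_b(y;\cdot)$ are linearly independent. Put
\[ \Psi_0\ =\ \prod_{i=1}^k\Delta_1(y;x_i)\quad(n\text{ odd}),\qquad\Psi_0\ =\ \det\big(\Delta_b(y;x_i)\big)_{1\le b,i\le k}\quad(n\text{ even}). \]
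This is a non-zero element of $H^0(X,kK_X)^{\otimes j}\otimes\Phi(U)$. It satisfies \eqref{vanish}, and under permutations of the $y_a$ it transforms by the $k^{\text{th}}$ power of the sign character. For $d\gg0$ we have $h^0(L-kK_X)>p_g$, so $H^0(X,L-kK_X)^{\otimes j}$ contains both non-zero symmetric and non-zero alternating tensors. Multiplying $\Psi_0$ by one of the appropriate parity produces the required $\Psi$.
\end{proof}

\begin{remark}
Together with (S1), Theorem \ref{A} (ii) shows that for $d\gg0$ the regularity of $R_k$ lies between $kn$ and $k(n+1)$. For curves, Theorem \ref{B} says that $K_{p,2k}(\sigma_k)\ne0$ exactly for $e-g+1\le p\le e$, in agreement with \cite{ENP} and \cite{Taylor}. In even dimensions, by contrast, the last row loses one entry each time $k$ increases, and it is empty once $k>p_g$.
\end{remark}

The constant in Theorem \ref{A} comes from Serre vanishing, and our argument gives no estimate for it. We expect that (*) extends without any change.

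\begin{conjecture}\label{conj}
Assume that $n\le2$ or $k\le3$. If $d\gg0$, then
\[ K_{p,q}(\sigma_k)\ =\ 0\quad\text{for}\quad q>kn\ \text{ and }\ p\le e-p_g. \]
\end{conjecture}

\noindent This holds for $n=1$ by \cite{ENP}, and for $q=k(n+1)$ by Theorem \ref{B}.

\end{document}
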